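\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{{\rm P}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pf}{\operatorname{Pf}}

\title{Curves of Genus Eight and Self-Associated Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the moduli space of curves of genus $8$ is birational to the moduli space of fourteen unordered self-associated points in $\PP^6$, and hence to the quotient of a spinor variety by the Weyl group of type $D_{14}$. The proof recovers a linear section of $\Gr(2,6)$ or of the spinor tenfold from the products of its syzygies. As a consequence ${\mathcal M}_7\times \PP^6$ and ${\mathcal M}_8\times \PP^{11}$ are rational.
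\end{abstract}

\section{Introduction}

A hyperplane meets a canonical curve in points whose squares satisfy a linear relation. Sets of $2n$ points in $\PP^{n-1}$ with this property were studied by Coble \cite{Coble}, who called them self-associated. Six such points in the plane lie on a conic, and eight in space are in general the base points of a net of quadrics.

Larger examples come from the homogeneous varieties which Mukai used to describe curves of genus $7$ and $8$. The spinor tenfold meets a general $\PP^5$ in twelve self-associated points, and the Grassmannian $\Gr(2,6)$ meets a general $\PP^6$ in fourteen. In each case the linear sections have just as many moduli as the self-associated sets. Following a conjecture in Eisenbud and Popescu's account of the subject \cite{EP}, Petrakiev \cite{Pet} proved that a general set does arise in this way. That gives a generically finite map, and there remains the question of its degree: in how many ways do fourteen points lie on a Grassmannian? As far as we know this has not been answered. It has a bearing on curves, because the annihilator of the $\PP^6$ cuts out a general curve of genus $8$, whose fourteen pencils of degree five are the points in question.

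We shall show that the degree is one. More precisely, every linear section of the expected dimension of either variety determines its linear subspace up to the action of the group. This is so even if the section is singular, finite or, with the obvious interpretation, empty. Mukai's own uniqueness theorems \cite{Muk1,Muk2} are for smooth curves, and use a vector bundle on the curve. A finite set has no useful bundles, and we use instead the multiplication of syzygies. For the spinor tenfold this is Clifford multiplication, and for the Grassmannian it distinguishes the decomposable bivectors.

The outcome is a model of ${\mathcal M}_8$ as the quotient of a homogeneous space by a \emph{finite} group, and we use it to find rational parameters. It was shown recently \cite{SR} that ${\mathcal M}_7\times\PP^{116}$ and ${\mathcal M}_8\times\PP^{56}$ are rational, and we reduce these dimensions to $6$ and $11$. We do not decide whether ${\mathcal M}_7$ or ${\mathcal M}_8$ is itself rational. Everything takes place over $\C$.

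\section{Points and spinors}

\subsection{Self-associated sets}\label{sa}

Let $W$ be a vector space of dimension $n\ge 3$. A set $\Gamma$ of $2n$ points spanning $\PP(W)$ is \emph{self-associated} if it has representative vectors $w_i$ with
\begin{equation}\label{rel}
w_1^2+\dots+w_{2n}^2=0\in S^2W.
\end{equation}
Evaluation on the $w_i$ embeds $W^*$ as a subspace $\Lambda\subset\C^{2n}$, and (\ref{rel}) says that $\Lambda$ is maximal isotropic for the standard quadratic form. Conversely a general maximal isotropic subspace gives such a set, the $w_i\in\Lambda^*$ being the coordinate functions.

For general $\Lambda$ the equation (\ref{rel}) is the only linear relation among the $w_i^2$, since this is true for $2n$ points on a rational normal curve. When it is the only relation, $\Gamma$ determines $\Lambda$ up to permutations and sign changes of the coordinates. The maximal isotropic subspaces form two copies of the spinor variety ${\rm OG}(n,2n)$, which one change of sign interchanges. So a birational model for the unordered sets, up to projective equivalence, is
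\[
{\mathcal A}_n={\rm OG}(n,2n)/{\mathfrak W}(D_{2n}),
\]
where ${\mathfrak W}(D_{2n})$ is the Weyl group. It is irreducible of dimension $n(n-1)/2$.

The only signed permutations which fix a general $\Lambda$ are $\pm1$. It follows that a general $\Gamma$ has no nontrivial projective automorphisms.

\subsection{Two homogeneous varieties}\label{two}

We treat two varieties $X\subset\PP(E)$ together, each with a group $G$ acting on $E$.

The first is the spinor tenfold. Here $E$ is a $16$-dimensional half-spin representation of ${\rm Spin}(10)$, $G={\rm Spin}(10)\times\C^*$, and $X$ consists of the pure spinors. It has codimension $c=5$ and degree $12$. The second is the Grassmannian, where $E=\Lambda^2V$ with $\dim V=6$, $G={\rm GL}(V)$, and $X$ consists of the decomposable bivectors. It has codimension $c=6$ and degree $14$.

Write $P=\C[E]$, and let $R=P/I$ be the homogeneous coordinate ring of $X$. It is a Koszul algebra \cite{IM}. The minimal resolutions are well known (see \cite{RS1} and \cite[Section 6.4]{Wey}). Their terms are
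\[
P,\quad P(-2)^{10},\quad P(-3)^{16},\quad P(-5)^{16},\quad P(-6)^{10},\quad P(-8)
\]
for the spinor tenfold, and
\[
P,\ \ P(-2)^{15},\ \ P(-3)^{35},\ \ P(-4)^{21}\oplus P(-5)^{21},\ \ P(-6)^{35},\ \ P(-7)^{15},\ \ P(-9)
\]
for the Grassmannian. In particular $R$ is Cohen--Macaulay.

Call a subspace $W\subset E$ \emph{proper} if it meets the cone over $X$ in codimension $c$ in $W$. Let $I_W\subset\C[W]$ be the restriction of $I$, and $R_W=\C[W]/I_W$. We allow $\dim W=c$, when $R_W$ is finite-dimensional and $X\cap\PP(W)$ is empty.

\section{Syzygies}

\subsection{The algebra of syzygies}\label{alg}

The space $H=\operatorname{Tor}^P(R,\C)$ is the homology of the Koszul complex $\Lambda^\bullet E^*\otimes R$, and so is a bigraded algebra on which $G$ acts. Write $H_{i,j}$ for the part of homological degree $i$ and internal degree $j$. We need only three pieces,
\[
H_1=H_{1,2},\qquad H_2=H_{2,3},\qquad H_3=H_{3,5}.
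\]
The first is the space of quadrics in $I$, and the second is the space of linear relations among them. For the spinor tenfold, $H_1$ is the vector representation of ${\rm Spin}(10)$, and $H_2$, $H_3$ are the two half-spin representations. For the Grassmannian the three spaces are the Schur modules of $V^*$ for the partitions $(1^4)$, $(2,1^4)$, $(2^5)$. Thus, as representations of ${\rm SL}(V)$,
\begin{equation}\label{reps}
H_1\cong\Lambda^2V,\qquad H_2\cong\mathfrak{sl}(V),\qquad H_3\cong S^2V.
\end{equation}

Now let $W$ be proper. Since $R$ is Cohen--Macaulay, the linear forms defining $W$ are a regular sequence on $R$. The minimal resolution of $R$ therefore restricts to that of $R_W$, and restriction of Koszul complexes gives an isomorphism of algebras
\begin{equation}\label{same}
H\cong\operatorname{Tor}^{\C[W]}(R_W,\C).
\end{equation}
In particular no nonzero quadric in $I$ vanishes identically on $W$.

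So the algebra is the same for all proper sections. What varies is the linear part of the differential. The inclusion $H_2\subset E^*\otimes H_1$ defines a map
\[
\sigma\colon E\rightarrow\operatorname{Hom}(H_2,H_1),
\]
which is injective because it is equivariant and nonzero and $E$ is irreducible. The corresponding map for $R_W$ is the restriction of $\sigma$ to $W$.

\subsection{A nonzero product}

None of this would help if the multiplication were trivial. That it is not follows from the Koszul property. The next statement is a case of a result of Boocher, D'Al\`{\i}, Grifo, Monta\~no and Sammartano \cite{BDGMS}, and we include the short argument.

\begin{Proposition}\label{prod}
The product $H_1\otimes H_2\rightarrow H_3$ is surjective.
\end{Proposition}

\begin{proof}
The minimal model of $R$ over $P$ presents $H$ as the homology of a free graded-commutative algebra with a decomposable differential. The generators of homological degree $i\ge1$ correspond, with their internal degrees, to the part of degree $i+1$ of the homotopy Lie algebra of $R$ \cite[Sections 7.2 and 10.2]{Avr}. As $R$ is Koszul, they all have bidegree $(i,i+1)$.

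A monomial of bidegree $(3,5)$ thus has exactly two factors, of bidegrees $(1,2)$ and $(2,3)$. These factors are cycles, because the algebra is zero in bidegrees $(0,2)$ and $(1,3)$. Hence every class in $H_{3,5}$ is a sum of products.
\end{proof}

\section{Linear sections}

\subsection{Recovering the subspace}

\begin{Theorem}\label{tor}
Let $X$ be the spinor tenfold or $\Gr(2,6)$, and let $W,W'\subset E$ be proper subspaces. Every linear isomorphism $\gamma\colon W\rightarrow W'$ with $\gamma^*I_{W'}=I_W$ is the restriction of an element of $G$.
\end{Theorem}

\begin{proof}
By (\ref{same}), $\gamma^*$ induces an automorphism $\phi$ of the bigraded algebra $H$. Write $\phi_i$ for its action on $H_i$. It is compatible with the linear relations, in the sense that
\begin{equation}\label{comp}
\sigma_w\,\phi_2=\phi_1\,\sigma_{\gamma w},\qquad w\in W.
\end{equation}
We are free to replace $\gamma$ by $g\gamma$ for $g\in G$, which composes $\phi$ with the action of $g$ on $H$. Since $G$ contains the scalars on $E$, it is enough to reach the situation where $\gamma$ is a multiple of the inclusion of $W$. For $v\in H_1$ let $m_v\colon H_2\rightarrow H_3$ be multiplication by $v$, so that
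\begin{equation}\label{mult}
m_{\phi_1v}=\phi_3\,m_v\,\phi_2^{-1}.
\end{equation}

First take the spinor tenfold. Up to a scalar there is only one equivariant map $H_1\otimes H_2\rightarrow H_3$, so by Proposition~\ref{prod} the product is a nonzero multiple of Clifford multiplication. Then $m_v$ is singular exactly when $v$ is null. By (\ref{mult}), $\phi_1$ preserves the null cone, and so is a multiple of an orthogonal transformation $A$. For non-null $u$ and $v$ we have
\[
\phi_2\,m_u^{-1}m_v\,\phi_2^{-1}=m_{Au}^{-1}m_{Av}.
\]
The operators $m_u^{-1}m_v$ generate the action of the even Clifford algebra on $H_2$. Thus $\phi_2$ identifies this half-spin module with its twist by $A$. If $\det A=-1$ the twist is the other half-spin module, so $\det A=1$ and $A$ lifts to ${\rm Spin}(10)$.

Composing with an element of $G$, we may now suppose that $\phi_1$ is a scalar. Then $\phi_2$ commutes with the even Clifford algebra and is a scalar too. Equation (\ref{comp}) becomes $\sigma_{\gamma w}=\lambda\sigma_w$ for a constant $\lambda$, and as $\sigma$ is injective, $\gamma w=\lambda w$.

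Now take the Grassmannian. The representations $\Lambda^2V\otimes V$ and $S^2V\otimes V$ have just one irreducible constituent in common, with multiplicity one in each. So, with the identifications (\ref{reps}), the product is a nonzero multiple of
\[
(x\wedge y)\otimes Z\mapsto (Zx)\,y-(Zy)\,x,\qquad x,y\in V,\quad Z\in\mathfrak{sl}(V).
\]
This expression vanishes when $Z$ is the identity, so we may let $Z$ range over all endomorphisms. If $v\in\Lambda^2V$ is supported on a subspace $U\subset V$, on which it is nondegenerate, the image of $m_v$ is then $V\cdot U\subset S^2V$. Its dimension is $11$, $18$ or $21$ according as $v$ has rank $2$, $4$ or $6$.

By (\ref{mult}), $\phi_1$ therefore preserves the decomposable bivectors. The projective automorphisms of $\Gr(2,6)$ all come from ${\rm GL}(V)$, and $G$ induces all scalars on $H_1$. Composing with an element of $G$, we may suppose that $\phi_1$ is the identity.

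Fix a volume form and put $w^{\#}=\frac12w\wedge w\in\Lambda^4V\cong\Lambda^2V^*$. The components of $w^\#$ are the Pl\"ucker quadrics, so $\phi_1=1$ means that $(\gamma w)^\#=w^\#$ for $w\in W$. The identity $w^{\#\#}=\Pf(w)\,w$ gives
\begin{equation}\label{pf}
\Pf(\gamma w)\,\gamma w=\Pf(w)\,w.
\end{equation}
The Pfaffian cannot vanish identically on $W$. If it did, then so would its derivative in any direction $u\in W$, which is the quadric $\langle w^\#,u\rangle$ of $I$, and this contradicts (\ref{same}). So (\ref{pf}) shows that $\gamma w$ is proportional to $w$ for general $w$, and $\gamma$ is a multiple of the inclusion.
\end{proof}

\begin{Remark}
For the spinor tenfold, the null cone in $H_1$ can also be found from the quadratic relation among the ten quadrics. This is Mukai's route for curves of genus $7$ \cite{Muk2}, and Ranestad and Schreyer \cite{RS1} use it for the apolar algebra of a cubic threefold. The product of syzygies needs no assumption of generality, and works equally well for the Grassmannian.
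\end{Remark}

\begin{Remark}
If $W\subset\Lambda^2V$ is general of dimension $6$, then $R_W$ is Gorenstein with Hilbert function $(1,6,6,1)$ and is the apolar algebra of a cubic fourfold. The annihilator of $W$ cuts out a K3 surface of genus $8$ in the dual Grassmannian. This is the construction of Iliev and Ranestad \cite{IR}, and the theorem shows that their cubic determines the K3 surface.
\end{Remark}

\subsection{Twelve and fourteen points}\label{points}

Put $n=c+1$, which is $6$ or $7$, and let $W\subset E$ be general of dimension $n$. Then $\Gamma=X\cap\PP(W)$ consists of $2n$ distinct points. The ring $R_W$ is Cohen--Macaulay of dimension one, so $I_W$ is the full ideal of $\Gamma$. Hence $\Gamma$ spans $\PP(W)$ and imposes $21-10=11$, respectively $28-15=13$, conditions on quadrics.

There is therefore exactly one linear relation among the squares of the $2n$ points. The variety of pairs $(W,x)$ with $x\in X\cap\PP(W)$ is irreducible, so monodromy is transitive on the points and every coefficient in the relation is nonzero. Thus $\Gamma$ is self-associated, and we have a rational map
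\[
\Phi\colon\Gr(n,E)\dashrightarrow{\mathcal A}_n.
\]

\begin{Proposition}\label{quot}
The map $\Phi$ identifies ${\mathcal A}_n$ birationally with $\Gr(n,E)/G$. A general self-associated set of twelve points in $\PP^5$, or of fourteen points in $\PP^6$, is thus a linear section of $X$ in exactly one way up to $G$.
\end{Proposition}

\begin{proof}
Theorem~\ref{tor} says that, on the open set just described, the nonempty fibres of $\Phi$ are the orbits of $G$. The image of $G$ in ${\rm PGL}(E)$ has dimension $45$ or $35$. So the image of $\Phi$ has dimension at least
\[
60-45=15=\dim{\mathcal A}_6\qquad\mbox{or}\qquad 56-35=21=\dim{\mathcal A}_7,
\]
and $\Phi$ is dominant. In characteristic zero, a dominant map whose general fibres are single orbits induces an isomorphism onto the field of invariants.
\end{proof}

The dominance is Petrakiev's theorem \cite{Pet}, which here comes out of the uniqueness.

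We shall also need the fact that the image of $G$ in ${\rm PGL}(E)$ acts generically freely on $\Gr(n,E)$. An element which preserves a general $W$ acts trivially on $\PP(W)$, because $\Gamma$ has no automorphisms. It then acts as a scalar on $H_1\subset S^2W^*$, and hence as a scalar on $E$.

\section{Curves of genus 8}

Recall Mukai's description \cite{Muk1} of a general curve $C$ of genus $8$. There is a unique stable rank $2$ bundle on $C$ with determinant $K_C$ and a $6$-dimensional space of sections $V$. The map $\Lambda^2V\rightarrow H^0(C,K_C)$ is surjective, with kernel $W$ of dimension $7$, and the canonical curve is the intersection
\[
C=\Gr(2,V^*)\cap\PP\big(W^\perp\big).
\]
This gives a birational equivalence between ${\mathcal M}_8$ and $\Gr\big(7,\Lambda^2V\big)/{\rm GL}(V)$.

A decomposable element $s\wedge t$ of $W$ is a pair of sections lying in a line subbundle, and so defines a pencil on $C$. In this way, as Mukai shows, the set $\Gamma=\Gr(2,V)\cap\PP(W)$ is identified with the fourteen pencils of degree $5$. Combining his theorem with Proposition~\ref{quot} gives our main result.

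\begin{Theorem}\label{main}
The map which takes a curve of genus $8$ to the configuration in $\PP^6$ of its fourteen pencils of degree $5$ is a birational equivalence
\[
{\mathcal M}_8\dashrightarrow{\mathcal A}_7={\rm OG}(7,14)/{\mathfrak W}(D_{14}).
\]
\end{Theorem}

\begin{Remark}
Coble's variety of \emph{ordered} self-associated sets is rational (see \cite[Chapter III]{DO}). So the moduli space of curves of genus $8$ with all fourteen pencils marked, a Galois cover of ${\mathcal M}_8$ of degree $14!$, is rational as well.
\end{Remark}

\section{Rational parameters}

\subsection{A pencil of hyperplanes}

The difficulty with unordered points is that they do not provide a basis. The remedy is to regard them as the eigenlines of a self-adjoint operator, a device familiar from the variety of polar simplices of a quadric \cite{RS2}. To obtain the operator we choose a pencil of hyperplanes with one marked member. Let ${\mathcal F}_n$ be the resulting bundle over ${\mathcal A}_n$, whose fibre consists of the flags $\langle e\rangle\subset\langle e,e'\rangle\subset\Lambda$ and has dimension $2n-3$.

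\begin{Proposition}\label{flag}
The variety ${\mathcal F}_n$ is rational for every $n\ge3$.
\end{Proposition}

\begin{proof}
For a general flag the coordinates $e_i$ are nonzero and the ratios $e'_i/e_i$ are distinct. Let $T$ be the diagonal matrix with these ratios as entries, so that $Te=e'$. Changing the basis of the flag replaces $(T,e)$ by
\begin{equation}\label{change}
(\alpha T+\beta,\ \epsilon e),\qquad\alpha\epsilon\ne0.
\end{equation}
Conversely, a self-adjoint operator with distinct eigenvalues has an orthonormal basis of eigenvectors, unique up to signed permutations.

Consider then the quadruples $(F,\Lambda,T,e)$ in which $F$ is a nondegenerate quadratic space of dimension $2n$, $\Lambda$ is maximal isotropic, $T$ is self-adjoint, $e\ne0$, and $e,Te\in\Lambda$. We have shown that ${\mathcal F}_n$ is birational to the space of their isomorphism classes modulo (\ref{change}). They form an irreducible family, since the orthogonal group is transitive on the pairs $(\Lambda,e)$ and $T$ then ranges over a vector space. We may therefore impose any nonempty open conditions.

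Put $p_j=\big(e,T^je\big)$. Then $p_0=p_1=p_2=0$, and we suppose that $p_3\ne0$. The span $F_0$ of $e$, $Te$, $T^2e$, $T^3e$ is nondegenerate, and $\langle e,Te\rangle$ is maximal isotropic in it. Let $F'=F_0^\perp$, of dimension $2m$ where $m=n-2$. Since $\Lambda$ is orthogonal to $e$ and $Te$, we have
\[
\Lambda=\langle e,Te\rangle\oplus\Lambda'
\]
with $\Lambda'$ maximal isotropic in $F'$. Let $T'$ be the compression of $T$ to $F'$, and $v$ the component of $T^4e$ in $F'$. Taking inner products with the basis of $F_0$ gives
\[
Tx=T'x+\frac{(x,v)}{p_3}\,e,\qquad x\in F'.
\]
The numbers $p_3,\dots,p_7$ determine the form on $F_0$ and the compression of $T$ to $F_0$. So the quadruple is equivalent to these five numbers together with $(F',\Lambda',T',v)$, and apart from $p_3\ne0$ these data are arbitrary.

Next suppose that the symmetric form $B(x,y)=(T'x,y)$ on $\Lambda'$ is nondegenerate. Then $F'=\Lambda'\oplus T'\Lambda'$, and we can write
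\[
T'^2x=T'ax+bx,\qquad v=v_0+T'v_1,
\]
for endomorphisms $a$, $b$ of $\Lambda'$ and vectors $v_0,v_1\in\Lambda'$. For $x,y\in\Lambda'$ we have
\[
(T'x,T'y)=B(ax,y),\qquad\big(T'^2x,T'y\big)=B\big(a^2x,y\big)+B(bx,y),
\]
so $a$ and $b$ are self-adjoint for $B$. Conversely these formulas reconstruct $(F',T')$ from any such pair.

Finally suppose that $v_1$ is a cyclic vector for $a$, and use the basis $v_1,av_1,\dots,a^{m-1}v_1$. The numbers
\[
B\big(a^jv_1,v_1\big),\qquad 0\le j\le2m-1,
\]
determine $B$ and $a$, and the numbers
\[
B\big(ba^iv_1,a^jv_1\big),\quad0\le i\le j\le m-1,\qquad B\big(v_0,a^jv_1\big),\quad0\le j\le m-1,
\]
determine $b$ and $v_0$. They are subject only to the nonvanishing of the Hankel determinant of $B$. With $p_3,\dots,p_7$ they are thus birational coordinates on the space of quadruples.

It remains to divide by (\ref{change}). Adding $\beta$ to $T$ adds $4\beta p_3$ to $p_4$, so we remove the translations by setting $p_4=0$. The rescaling of $T$ and $e$ multiplies each remaining coordinate by a monomial in $\alpha$ and $\epsilon$. The invariant field of such an action is generated by a lattice of monomials, and so is rational.
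\end{proof}

As a check, the number of parameters is $4+3m+m(m+1)/2-2$. This is $24=15+9$ when $n=6$, and $32=21+11$ when $n=7$.

\subsection{Genus 7 and genus 8}

For genus $7$ we use Mukai's theorem \cite{Muk2} that a general curve is a section of the spinor tenfold, and that this makes ${\mathcal M}_7$ birational to $\Gr(7,E)/G$.

\begin{Theorem}
The varieties ${\mathcal M}_7\times\PP^6$ and ${\mathcal M}_8\times\PP^{11}$ are rational.
\end{Theorem}

\begin{proof}
By the generic freeness in Section~\ref{points}, the projective spaces $\PP(W)$ and $\PP(E/W)$ descend to Severi--Brauer varieties over the function field of ${\mathcal A}_n$. They come from a subbundle and a quotient of the same representation, so they have the same Brauer class $\delta$, which is killed by both $n$ and $\dim E-n$. The dual space $\PP(\Lambda)=\PP(W^*)$ has class $-\delta$. The variety ${\mathcal F}_n$ is the projectivized relative tangent bundle of $\PP(\Lambda)$, and so is birational to $\PP(\Lambda)\times\PP^{n-2}$.

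For the Grassmannian, $\delta$ is killed by $7$ and $8$ and so vanishes. Hence ${\mathcal F}_7$ is birational to ${\mathcal A}_7\times\PP^{11}$, and Theorem~\ref{main} and Proposition~\ref{flag} give the result in genus $8$.

For the spinor tenfold, consider the space $Y$ of flags $W\subset W_1\subset E$ of dimensions $6$ and $7$, modulo $G$. A general curve of genus $7$ has no automorphisms, so the argument of Section~\ref{points} shows that the action on $\Gr(7,E)$ is also generically free. Forgetting $W$ makes $Y$ a bundle over ${\mathcal M}_7$ with fibre $\PP(W_1^*)$. Its Brauer class is killed by $7$ and $9$, so $Y$ is birational to ${\mathcal M}_7\times\PP^6$.

Forgetting $W_1$ instead makes $Y$ the bundle $\PP(E/W)$ over ${\mathcal A}_6$. Here $\delta$ is killed by $6$ and $10$, so $\delta=-\delta$. Thus $\PP(E/W)$ and $\PP(\Lambda)$ are Severi--Brauer varieties of the same class, of dimensions $9$ and $5$. Projection from a twisted linear subspace makes the first birational to the product of the second with $\PP^4$. So $Y$ is birational to ${\mathcal F}_6$, which is rational.
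\end{proof}

\end{document}
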